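\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the genus bound for hyperelliptic surfaces with $K^2<4\chi-6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rito and Mart\'i S\'anchez bounded the least genus of a hyperelliptic pencil on a minimal surface $S$ of general type with $K_S^2<4\chi(\mathcal O_S)-6$. We give a short proof of their theorem, with a slightly better bound. The pencil is found by contracting extremal rays on the quotient of $S$ by the hyperelliptic involution. No analysis of the singularities of a branch curve is needed.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type carrying a linear pencil of hyperelliptic curves. Xiao \cite[Thm.~1]{Xi} showed that the pencil can be chosen of small genus when $K_S^2$ is far enough below $4\chi(\mathcal O_S)$. His result says little when $\chi(\mathcal O_S)$ is small. In \cite{RM} Rito and Mart\'i S\'anchez bound the least genus of such a pencil in the whole range $K_S^2<4\chi(\mathcal O_S)-6$. (For hyperelliptic fibrations, bounds in terms of the relative invariants are given in \cite{LL}.)

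The proof in \cite{RM} represents $S$ birationally as a double cover of a Hirzebruch surface, chosen, following Xiao, by three successive minimality conditions. It then studies the worst singularities of the branch curve. Infinitely near points of odd multiplicity need separate treatment, and the discussion splits into seven cases, with subcases, which end in eleven inequalities.

Here we reprove this bound (Theorem \ref{main}) in a slightly stronger form (Theorem \ref{strong}). We keep the nodes of the quotient $S/i$ by the hyperelliptic involution, and run the minimal model program on $S/i$ with scaling of the nef divisor which pulls back to $2K_S$. The nodes, which account for the infinitely near odd points above, are absorbed by the contractions. The program ends with a conic bundle, the plane or the quadric cone. One short computation settles the first case, and another settles the other two.

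The tools are standard. The use of adjoint divisors to find rational curves of low degree goes back to Castelnuovo and Enriques; see \cite{CC} and \cite{Lu} for modern accounts. Extremal contractions of surfaces with rational double points are described in \cite{Mo}, and Lemma \ref{rankone} is known \cite[Thm.~3.3]{DMP}; we prove what we need of both. The estimate of all multiplicities by the largest one, in Proposition \ref{key}, has a counterpart in \cite[Lemma 8]{RM}. Besides basic surface theory, we quote only the cone and contraction theorem and the classical models of del Pezzo surfaces of degree $1$ and $2$. No result of \cite{RM} or \cite{Xi} is used in the proofs.

Section \ref{results} contains the statements. In Section \ref{inv} we express the invariants of $S$ on the quotient, and in Section \ref{model} we run the minimal model program. The pencil is chosen in Section \ref{bound}, and the two computations are carried out in Section \ref{proofs}.

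\bigskip
\noindent{\bf Notation}

Surfaces are complex and projective. A {\em pencil} is a one-dimensional linear system, possibly with base points, and its genus is the geometric genus of its general member. A {\em ruling} $|F|$ is a base point free pencil of rational curves, so $F^2=0$ and $KF=-2$. A {\em node} is a surface singularity of type $A_1$. The symbol $\equiv$ denotes linear equivalence ($\mathbb Q$-linear for $\mathbb Q$-divisors). Throughout,
$$\chi:=\chi(\mathcal O_S),\qquad \delta:=4\chi-K_S^2-6.$$

\section{Main results}\label{results}

\begin{theorem}[{\cite[Thm.~1]{RM}}]\label{main}
Let $S$ be a smooth minimal surface of general type which has a hyperelliptic pencil, and let $g$ be the least genus of such a pencil. If $\delta>0$, then
$$g\leq\max\left\{-1+\frac{8\chi}{\delta},\ \ 1+\frac{8\chi-16}{\delta},\ \ 1+\frac{8\chi}{\delta+3},\ \ \frac{3+\sqrt{1+8\chi}}{2}\right\}.$$
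\end{theorem}

We deduce this from the following statement.

\begin{theorem}\label{strong}
Under the same hypotheses, $S$ has a pencil whose general member is a smooth hyperelliptic curve of genus $\gamma$, where at least one of the following holds:
\begin{description}
\item[a)] $(\gamma-1)\delta\leq 8\chi-16$;
\item[b)] $\delta\leq 2$ and $(\gamma-1)\delta\leq 8\chi-14$;
\item[c)] $\gamma(\gamma-1)\leq 2\chi-2$.
\end{description}
\end{theorem}

\begin{remark}
Thus in Theorem \ref{main} the third term can be omitted, the first can be omitted if $\delta\geq3$, and the last can be lowered to $(1+\sqrt{8\chi-7})/2$. The four examples of \cite[Remark 4]{RM} all give equalities: $(g,\chi,K_S^2)=(5,5,8)$ in a), and $(g,\chi)=(10,46)$, $(9,37)$, $(8,29)$ in c).
\end{remark}

\section{Involutions}\label{inv}

From now on $S$ is as in Theorem \ref{main}. The material of this section is well known, cf.\ \cite[Section 3]{CCM}.

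The hyperelliptic involution of the generic member of a hyperelliptic pencil defines a birational involution $i$ of $S$. It is an automorphism, because $S$ is a minimal surface of general type. The quotient $\Sigma:=S/i$ has a linear pencil of rational curves, so it is rational. Its singular points are $t\geq0$ nodes, the images of the isolated fixed points of $i$.

Let $h:V\to S$ be the blow-up of these fixed points. Let $W\to\Sigma$ be the minimal resolution and $A\subset W$ the sum of the $t$ disjoint $(-2)$-curves over the nodes. There is a finite double cover $\pi:V\to W$, with smooth branch curve $B\equiv2L$ containing $A$. Set
$$D:=2K_W+B-A,\qquad \sigma:=-K_WD.$$
The exceptional divisor of $h$ is $\frac12\pi^*A$, hence $\pi^*D\equiv 2K_V-\pi^*A\equiv h^*(2K_S)$. Therefore $D$ is nef, has degree $0$ on each component of $A$, and
\begin{equation}\label{Dsq}
D^2=2K_S^2=8\chi-12-2\delta>0.
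\end{equation}
In particular $\chi\geq2$. The double cover formula $\chi=2+\frac12L(K_W+L)$ reads
\begin{equation}\label{chi}
8\chi-16=(D+A-2K_W)(D+A)=D^2+2\sigma-2t.
\end{equation}
Comparing (\ref{Dsq}) and (\ref{chi}) we find
\begin{equation}\label{sigma}
\sigma=\delta+t-2.
\end{equation}
So $\sigma\geq-1$. Since $K_WA=0$, we also have $\sigma=-2K_W(K_W+L)$. Thus
\begin{equation}\label{even}
\sigma \text{ is even and } \sigma\geq0.
\end{equation}

Let $|F|$ be a ruling of $W$. The inverse image of a general $F$ is a double cover of $\mathbb P^1$ branched at $BF$ points. As $V$ is not covered by rational or elliptic curves, it is a smooth connected hyperelliptic curve, of genus $\gamma\geq2$ given by
\begin{equation}\label{genus}
2\gamma-2=BF-4=DF+AF.
\end{equation}
The images of these curves form a hyperelliptic pencil of genus $\gamma$ on $S$. The intersection number of $\pi^*F$ with the exceptional divisor of $h$ is $AF$, so the general member of this pencil is smooth if $AF\leq1$.

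\section{Choice of minimal model}\label{model}

By a {\em nodal surface} we mean a normal rational surface $X$ whose singularities, if any, are nodes. Let $Y\to X$ be its minimal resolution, with exceptional curves $N_j$. The divisor $K_X$ is Cartier and pulls back to $K_Y$, so it is not nef. If $C\subset X$ is an irreducible curve with strict transform $E$, then $C$ pulls back to $E+\frac12\sum(EN_j)N_j$, whence
\begin{equation}\label{strict}
K_XC=K_YE,\qquad C^2=E^2+\tfrac12\sum(EN_j)^2.
\end{equation}

We use the cone and contraction theorem \cite[Thm.~3.7]{KM} in the following form. The cone $\overline{NE}(X)$ is generated by its part where $K_X\geq0$ and by its $K_X$-negative extremal rays. Each of these rays is spanned by an irreducible curve $C$ with $1\leq-K_XC\leq4$. There is a morphism $X\to Z$ with connected fibres, onto a normal projective variety, which contracts exactly the curves in the ray, and every line bundle of degree $0$ on $C$ is a pull-back from $Z$.

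\begin{lemma}[cf.\ \cite{DMP}]\label{rankone}
A nodal surface $X$ of Picard number $1$ is the plane or the quadric cone.
\end{lemma}

\begin{proof}
If $Y$ has no $(-1)$-curve, then it is $\mathbb P^2$ or a Hirzebruch surface. In the latter case $X$ has a node, so $Y=\mathbb F_2$.

Suppose that $Y$ has a $(-1)$-curve, with image $C$ in $X$. The divisor $-K_X$ is ample and $-K_XC=1$, so $C^2=1/K_X^2$. By (\ref{strict}), $2C^2$ is an integer. Hence $K_X^2\leq2$, and $X$ has $b_2(Y)-1=9-K_X^2\geq7$ nodes.

Now recall the classical models \cite[Section 8.3]{Do}. If $K_X^2=2$, then $X$ is a double plane branched along a reduced quartic. If $K_X^2=1$, then $X$ is a double cover of the quadric cone, branched at the vertex, over which $X$ is smooth, and along a reduced cubic section missing the vertex. The nodes of $X$ correspond to the singular points of the branch curve. A reduced curve of arithmetic genus $p$ with $r$ components has at most $p+r-1$ singular points. Here $p=3$, $r\leq4$, or $p=4$, $r\leq3$. So $X$ has at most $6$ nodes, a contradiction.
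\end{proof}

Let $\rho:W\to Y$ be a birational morphism onto a smooth surface, written as a sequence of $n\geq0$ blow-ups. Denote by $E_1,\ldots,E_n$ the total transforms in $W$ of the exceptional curves, starting with the first blow-up of $Y$. Put $D_Y:=\rho_*D$ and $b_i:=DE_i\in\mathbb Z$. Then $K_WE_i=-1$ and, for every $s\in\mathbb Q$,
\begin{equation}\label{adjoint}
D+sK_W\equiv\rho^*(D_Y+sK_Y)+\sum(s-b_i)E_i.
\end{equation}

\begin{proposition}\label{mmp}
One can choose $\rho$ and a rational number $\lambda\geq0$ such that $\lambda\geq b_1\geq\cdots\geq b_n\geq0$ and one of the following holds:
\begin{description}
\item[I)] $Y$ has a ruling $|F|$ with $(\rho_*A)F=0$, and $D_Y+\lambda K_Y\equiv cF$ for an integer $c\geq0$;
\item[II)] $Y=\mathbb P^2$, $\rho_*A=0$ and $D_Y+\lambda K_Y\equiv0$;
\item[III)] $Y=\mathbb F_2$, $\rho_*A$ is the negative section and $D_Y+\lambda K_Y\equiv0$.
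\end{description}
\end{proposition}

\begin{proof}
Consider a nodal surface $X$, with minimal resolution $Y$, and a nef Cartier divisor $D_X$ on $X$. At the start $X=\Sigma$, $Y=W$, and $D_X$ is the divisor which pulls back to $D$.

On the $K_X$-negative extremal rays the ratio $D_XC/(-K_XC)$ takes values in $\frac1{12}\mathbb Z_{\geq0}$. Hence it attains a minimum $\lambda(X)$, at a curve $C$ say. By the cone theorem, $\lambda(X)$ is the largest number $s$ such that $D_X+sK_X$ is nef. Let $f:X\to Z$ be the contraction of the ray of $C$.

Suppose that $f$ is birational. Then $C^2<0$, so $C$ is the only contracted curve. By (\ref{strict}), its strict transform $E$ is a $(-1)$-curve and $\sum EN_j\leq1$. Blow down $E$ and then, if $E$ meets some $N_j$, the image of that $N_j$, which is now a $(-1)$-curve. The other curves $N_j$ are untouched. This shows that $f(C)$ is a smooth point and that $Z$ is a nodal surface, whose minimal resolution is obtained from $Y$ by one or two blow-downs.

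The pull-back of $D_X+\lambda(X)K_X$ has degree $0$ on $E$ and on every $N_j$. Thus $(D+\lambda(X)K_W)E_i=0$, that is $b_i=\lambda(X)$, for the one or two divisors $E_i$ arising in this step. Moreover $D_Z:=f_*D_X$ is Cartier, and both $D_Z$ and $D_Z+\lambda(X)K_Z$ are nef, being push-forwards of nef divisors. So $\lambda(Z)\geq\lambda(X)$. We replace $X$ by $Z$ and repeat.

The Picard number drops at each step, so we reach a surface $X$ for which $f$ is not birational. Take $\lambda:=\lambda(X)$ and let $\rho:W\to Y$ be the composite of the blow-downs. Then $\lambda\geq b_1\geq\cdots\geq b_n\geq0$, the divisor $D_Y$ is the pull-back of $D_X$, and $\rho_*A$ is the exceptional divisor of $Y\to X$.

If $Z$ is a point, Lemma \ref{rankone} gives II) or III). Otherwise $Z=\mathbb P^1$. A general fibre $F$ misses the nodes and has $K_XF<0$, so it defines a ruling of $Y$ with $(\rho_*A)F=0$. The number $2\lambda=D_YF$ is even, by (\ref{genus}). Hence the nef divisor $D_X+\lambda K_X$ is Cartier, and so it is a pull-back from $\mathbb P^1$. This gives I).
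\end{proof}

\section{Bound of genus}\label{bound}

We now choose the pencil. Its genus is related to $D^2$ and $\sigma$ by intersecting (\ref{adjoint}) with $D$.

\begin{proposition}\label{key}
Suppose that $W\neq\mathbb P^2$. Then $W$ has a ruling $|F|$ with $\varepsilon:=AF\in\{0,1\}$ such that, writing $x:=DF$ and $m:=\gamma-1=(x+\varepsilon)/2$, one of the following holds:
\begin{description}
\item[i)] there are integers $c\geq0$ and $0\leq b_i\leq m$ such that
$$D^2-m\sigma=2mc+\sum b_i(m-b_i)\quad\text{and}\quad m\ \text{ divides }\ \sigma-2c+\sum b_i;$$
\item[ii)] there is an integer $b$ with $0\leq b<m$ such that
$$D^2-b\sigma\geq(x+b)(x-2b).$$
\end{description}
\end{proposition}

\begin{proof}
We apply Proposition \ref{mmp}, and use the same letter for a ruling and its pull-back to $W$.

In case I) we have $\varepsilon=0$ and $x=2\lambda$, so $\lambda=m$. Then (\ref{adjoint}) becomes
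\begin{equation}\label{conic}
D+mK_W\equiv cF+\sum(m-b_i)E_i.
\end{equation}
Intersecting with $D$ and with $K_W$ we get the two assertions of i).

In the other cases put $b:=b_1$, or $b:=0$ if $n=0$. In case II) we have $n\geq1$, so $\rho$ factors through the first blow-up $\mathbb F_1\to\mathbb P^2$, and we take the ruling of $\mathbb F_1$. Then $x=3\lambda-b$. The push-forward of $A$ to $\mathbb F_1$ is zero or the negative section, so $\varepsilon\leq1$. In case III) we take the ruling of $\mathbb F_2$, for which $x=2\lambda$ and $\varepsilon=1$. In both cases
$$2b\leq2\lambda\leq x\leq2m.$$
If $b=m$, then $\lambda=m$, so (\ref{conic}) holds with $c=0$ and we get i) again. If $b<m$, we take $s=b$ in (\ref{adjoint}) and intersect with $D$:
$$D^2-b\sigma=\lambda(\lambda-b)K_Y^2+\sum b_i(b-b_i)\geq\lambda(\lambda-b)K_Y^2.$$
The last term equals $(x+b)(x-2b)$ in case II) and $2x(x-2b)$ in case III). As $x\geq2b$, this proves ii).
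\end{proof}

\section{Proof of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{strong}]
If $W=\mathbb P^2$, the lines through a general point give a pencil on $S=V$ whose general member is a smooth hyperelliptic curve of genus $\gamma=\deg L-1$. Here $\chi=2+\frac12(\gamma+1)(\gamma-2)$, so c) holds with equality.

Otherwise we take the pencil given by the ruling of Proposition \ref{key}. Its general member is smooth, because $\varepsilon\leq1$. If $\gamma=2$, then c) holds, since $\chi\geq2$. So assume $m=\gamma-1\geq2$.

\medskip
\noindent{\em Case} i). Suppose that a) fails, i.e.\ that $Q:=8\chi-16-m\delta<0$. By (\ref{chi}) and (\ref{sigma}),
\begin{align*}
Q&=D^2-m\sigma-2(m-\sigma)+(m-2)t\\
&\geq2mc+\sum b_i(m-b_i)-2(m-\sigma).
\end{align*}
As $\sigma\geq0$, this forces $c=0$ and $\sigma<m$. In particular $m$ divides $\sigma+\sum b_i$.

At least two of the $b_i$ lie strictly between $0$ and $m$. Indeed, if none does, then $\sigma=0$ and so $D^2=0$, contradicting (\ref{Dsq}). If exactly one does, it equals $m-\sigma$. Then $\sigma>0$, so $\sigma\geq2$ by (\ref{even}), and $Q\geq(\sigma-2)(m-\sigma)\geq0$, again a contradiction.

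Therefore $\sum b_i(m-b_i)\geq2(m-1)$, and $0>Q\geq2\sigma-2$. We conclude that $\sigma=0$ and $Q\geq-2$. Since $\delta=2-t\leq2$ by (\ref{sigma}), this is b).

\medskip
\noindent{\em Case} ii). We have $t\geq\varepsilon$, so $\sigma\geq\delta-(2-\varepsilon)$ by (\ref{sigma}). Also $x-2b=2(m-b-1)+(2-\varepsilon)$, where $m-b-1\geq0$. Using (\ref{Dsq}),
\begin{align*}
8\chi-12=D^2+2\delta&\geq(b+2)\delta-(2-\varepsilon)b+(x+b)(x-2b)\\
&=(b+2)\delta+2(x+b)(m-b-1)+(2-\varepsilon)x\\
&\geq(m+1)\min\{\delta,2x\}+(2-\varepsilon)x.
\end{align*}
Notice that $x\geq2m-1\geq3$. If $\delta\leq2x$, we get $8\chi-12\geq m\delta+\delta+x\geq m\delta+4$, which is a). If $\delta>2x$, we get
$$8\chi-12\geq x(2m+4-\varepsilon)\geq(2m-1)(2m+3)=4\gamma(\gamma-1)-3,$$
which implies c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be as in Theorem \ref{strong}, so that $g\leq\gamma$. In case a), $\gamma\leq1+(8\chi-16)/\delta$. In case b), $(\gamma+1)\delta\leq8\chi-14+2\delta<8\chi$, so $\gamma<-1+8\chi/\delta$. In case c), $(2\gamma-1)^2\leq8\chi-7$, so $\gamma<(3+\sqrt{1+8\chi})/2$.
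\end{proof}

\begin{thebibliography}{DMP}

\bibitem[CC]{CC} A. Calabri and C. Ciliberto, {\em Birational classification of curves on rational surfaces}, Nagoya Math. J. {\bf 199} (2010); arXiv:0906.4963.

\bibitem[CCM]{CCM} A. Calabri, C. Ciliberto and M. Mendes Lopes, {\em Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. {\bf 359} (2007); arXiv:math/0501551.

\bibitem[Do]{Do} I. Dolgachev, {\em Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[DMP]{DMP} I. Dolgachev, M. Mendes Lopes and R. Pardini, {\em Rational surfaces with many nodes}, Compositio Math. {\bf 132} (2002); arXiv:math/0011087.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[LL]{LL} S. Ling and X. L\"u, {\em Upper bounds on the genus of hyperelliptic Albanese fibrations}, arXiv:2402.14516.

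\bibitem[Lu]{Lu} N. Lubbes, {\em Minimal families of curves on surfaces}, J. Symbolic Comput. {\bf 65} (2014); arXiv:1302.6687.

\bibitem[Mo]{Mo} D. R. Morrison, {\em The birational geometry of surfaces with rational double points}, Math. Ann. {\bf 271} (1985), 415--438.

\bibitem[RM]{RM} C. Rito and M. Mart\'i S\'anchez, {\em Hyperelliptic surfaces with $K^2<4\chi-6$}, Osaka J. Math. {\bf 52} (2015), 929--945. Statements are numbered as in arXiv:1112.6359.

\bibitem[Xi]{Xi} G. Xiao, {\em Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. {\bf 57} (1987), 125--148.

\end{thebibliography}

\end{document}
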